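\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Mrs Perkins's quilt in higher dimensions]
{Mrs Perkins's quilt in higher dimensions and related problems via smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many cubes with jointly coprime integer sides are needed to tile a $d$-dimensional cube of side $n$? In the plane the answer has order $\log n$, by theorems of Conway and Trustrum. We show that in dimensions $d=3$ and $d=4$ it is $\sum_i(\log p_i)^{d/2}$, up to a factor $(\log n)^{o(1)}$, where $n=p_1\cdots p_r$ is the prime factorization of $n$. The lower bound holds in every dimension. For all $d$, we also tile every integer box with sides between $n$ and $2n$ by at most $(\log n)^{d-1+o(1)}$ cubes, and we show that the exponent $d/2$ in Walters's lower bound for boxes is attained.
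\end{abstract}
\maketitle

\section{Introduction}

The link between square tilings and arithmetic goes back to the following theorem.

\begin{theorem}[Dehn \cite{Dehn}, 1903]
In a tiling of a rectangle by squares, the sides of the rectangle and of all the tiles are commensurable.
\end{theorem}

Planar sections show that the same is true of a box tiled by cubes in any dimension $d\ge2$. Such a tiling can therefore be scaled so that the sides of the tiles are integers with greatest common divisor $1$, and it is then called a \emph{prime tiling}. Two classical problems ask how the number of tiles depends on the integers that arise.
\begin{enumerate}
\item {[Mrs Perkins's quilt]} What is the least number $Q_d(n)$ of tiles in a prime tiling of the $d$-dimensional cube of side $n$?
\item {[Laczkovich's problem]} What is the least number of cubes that tile a given box with integer sides?
\end{enumerate}

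In the plane both are solved up to constant factors. Conway \cite{Conway} (1964) proved that $Q_2(n)\ge\log_2 n$, and Trustrum \cite{Trustrum} (1965) that $Q_2(n)=O(\log n)$. Kenyon \cite{Kenyon} (1996) showed that the answer for an $n\times n'$ rectangle, with $n<n'$ coprime, has order $n'/n+\log n$. The lower bounds come from the electrical networks of Brooks, Smith, Stone and Tutte \cite{BSST}.

Much less is known for $d\ge3$. For the second problem, with sides comparable to $n$, Walters \cite{Walters} (2009) proved the upper bound $(\log n)^{O(d)}$ and, for coprime sides, a lower bound of order $(\log n)^{d/2}$; see also the account in \cite{KLLLT}. This lower bound does not apply to the first problem, since repeated halving gives $Q_d(n)=O_d(\log n)$ when $n$ is a power of $2$. Keleti, Lacina, Liu, Liu and Tuir\'an Rangel \cite{KLLLT} used Diophantine approximation to prove that $Q_d(n)\ge\frac d4\log_2n-O(d)$, which has the right order for such $n$.

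It turns out that powers of $2$ are exceptional. Our main result determines the growth of $Q_3(n)$ and $Q_4(n)$ for all $n$.

\begin{theorem}\label{t:main}
Let $d\in\{3,4\}$ and $\eps>0$. If $n=p_1\cdots p_r$, where the $p_i$ are primes, not necessarily distinct, then
\[
6^{-d/2}\sum_{i=1}^r(\log p_i)^{d/2}\ \le\ Q_d(n)\ \le\ C_\eps\sum_{i=1}^r(\log p_i)^{d/2+\eps}.
\]
\end{theorem}

Thus, unlike in the plane, the order of a quilt depends on the factorization of its side. Almost every $n$ has a prime factor larger than $n^{1/\log\log n}$. Hence $Q_3(n)=(\log n)^{3/2+o(1)}$ and $Q_4(n)=(\log n)^{2+o(1)}$, both for primes and for almost all integers.

In arbitrary dimension we have the same lower bound and a weaker upper bound.

\begin{theorem}\label{t:all}
For every $d\ge3$, $\eps>0$ and $n=p_1\cdots p_r$,
\[
6^{-d/2}\sum_{i=1}^r(\log p_i)^{d/2}\ \le\ Q_d(n)\ \le\ C_{d,\eps}\sum_{i=1}^r(\log p_i)^{d-1+\eps}.
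\]
\end{theorem}

This upper bound comes from a result on Laczkovich's problem, in which the exponent $O(d)$ is replaced by $d-1+\eps$.

\begin{theorem}\label{t:boxes}
A $d$-dimensional box with integer sides, shortest side $n\ge2$ and volume $V$ can be tiled by at most $C_{d,\eps}Vn^{-d}(\log n)^{d-1+\eps}$ cubes with integer sides.
\end{theorem}

We also prove that the exponent in Walters's lower bound cannot be increased in any dimension.

\begin{theorem}\label{t:sharp}
Let $n<n'\le2n$ be coprime integers. The least number of cubes, of arbitrary sizes, that tile the box $B$ is $(\log n)^{d/2+o(1)}$ as $n\to\infty$ in each of the following cases.
\begin{enumerate}[(i)]
\item $d=4$, and the set of side lengths of $B$ is $\{n,n'\}$.
\item $d\ge3$ is fixed, $B$ has size $n\times\dots\times n\times n'$, and no prime power dividing $n$ exceeds $\exp\sqrt{\log n}$.
\end{enumerate}
\end{theorem}

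For example, (ii) applies to $n=\operatorname{lcm}(1,\dots,k)$ and $n'=n+1$ for large $k$. Two gaps remain: we do not determine the exponent of $Q_d$ for $d\ge5$, nor the exponent for a general box. Both are confined to the interval $[d/2,d-1]$.

Let us describe the construction behind Theorem~\ref{t:main}. By volume, it suffices to tile a four-dimensional cube of prime side $p$ by smaller integer cubes of side at least about $p/\sqrt{\log p}$. We work with boxes in which every side is a multiple of one of two numbers $u,w$. If $w$ has only small prime power divisors, then $u/w$ is a sum of about $m$ fractions whose denominators have about $m$ times fewer digits than $w$. Cutting along these fractions simplifies the box, but when two directions are cut, the pieces involve three numbers instead of two. We avoid this with a planar tiling in which each piece involves only one sum or difference of two fractions. In dimension four we can then always cut the directions belonging to one of $u,w$, and when each owns two directions we can choose which. This choice prevents the pieces from becoming too thin. The smooth numbers are supplied by a theorem of Lachand \cite{Lachand}, the only deep result that we use.

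Section~\ref{s:lower} contains the lower bounds, and Section~\ref{s:straight} the constructions that work in all dimensions. The planar tiling is presented in Section~\ref{s:planar} and applied in Section~\ref{s:four}.

\begin{notation}
All boxes and cubes are axis-parallel, and logarithms are natural. An \emph{integer cube} is one with integer side. The distance from $x$ to $\Z$ is $\|x\|$.
\end{notation}

\section{Lower bounds from planar sections}\label{s:lower}

We begin with a version for congruences of the Diophantine argument of \cite{KLLLT}. Its advantage is that it counts only the tiles that are nonzero modulo $M$.

\begin{lemma}\label{l:mod}
Let $[0,a]\times[0,b]$ be tiled by squares with integer sides $s_1,s_2,\dots$, and let $M$ divide $b$. Then at least
\[
\frac16\log\frac{M}{\gcd(M,s_1,s_2,\dots)}
\]
of the tiles have a side that is not divisible by $M$.
\end{lemma}

\begin{proof}
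Suppose that there are $N$ such tiles. Their vertices have at most $4N$ coordinate values. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\le q\le4^{4N}$ with $\|qx/M\|<1/4$ for each of these values $x$. For real $x$, let $\varphi(x)\in[-\frac12,\frac12)$ be congruent to $qx/M$ modulo $1$. If the $i$th tile is $[x,x']\times[y,y']$, then
\[
\varphi(x')-\varphi(x)=\varphi(y')-\varphi(y)=:t_i .
\]
Indeed, both differences vanish if $M\mid s_i$. Otherwise both lie in $(-\frac12,\frac12)$ and are congruent to $qs_i/M$.

The product $(\varphi(x')-\varphi(x))(\varphi(y')-\varphi(y))$ is an additive function of the rectangle. It vanishes on the large rectangle because $\varphi(b)=\varphi(0)$. Hence $\sum t_i^2=0$, and $M\mid qs_i$ for all $i$. It follows that $M/\gcd(M,s_1,s_2,\dots)\le q\le e^{6N}$.
\end{proof}

Planar sections were already used in \cite{Walters}. We need a weighted form of this idea for cubes that fill only part of the box. By a \emph{plane} we mean a $2$-plane parallel to two coordinate axes whose other coordinates are not coordinates of vertices of the cubes under consideration.

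\begin{lemma}\label{l:average}
Let $\mathcal F$ be a nonempty finite family of non-overlapping cubes in $\mathbb R^d$, $d\ge3$. Suppose that measurable weights $\omega(\Pi,F)\in[0,1]$ are given for the planes $\Pi$ and the cubes $F\in\mathcal F$ that meet them, and that $\sum_F\omega(\Pi,F)\ge k$ whenever $\Pi$ meets a cube of $\mathcal F$. Let $\bar\omega(F)$ be the mean of $\omega(\Pi,F)$ when $\Pi$ passes through a uniformly random point of $F$ in a uniformly random pair of directions. Then $\sum_F\bar\omega(F)\ge k^{d/2}$.
\end{lemma}

\begin{proof}
Let $U$ be the union of $\mathcal F$, and let $s_F$ be the side of $F$. By the Loomis--Whitney inequality \cite{LW}, the volumes of the projections of $U$ to the $(d-2)$-dimensional coordinate subspaces have geometric mean, and hence arithmetic mean, at least $|U|^{(d-2)/d}$. Integrating the hypothesis over the planes and applying H\"older's inequality, we obtain
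\[
k|U|^{\frac{d-2}d}\le\sum_F\bar\omega(F)s_F^{d-2}
\le\Big(\sum_F\bar\omega(F)\Big)^{\frac2d}\Big(\sum_F\bar\omega(F)s_F^d\Big)^{\frac{d-2}d}.
\]
The last sum is at most $|U|$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{t:main} and~\ref{t:all}]
Take a prime tiling of $[0,n]^d$. For each prime power $q=p^e>1$ dividing $n$, put $k_q=\frac16\log p$, and let $\mathcal F_q$ be the nonempty family of tiles whose side is not divisible by $q$. These families may overlap, so we share the tiles among them.

Fix a plane $\Pi$ meeting the cube, and let $S$ be any nonempty set of such $q$ for which $\mathcal F_q$ meets $\Pi$. Let $M$ be the least common multiple of $S$. The tiles of $\bigcup_{q\in S}\mathcal F_q$ are those whose side is not divisible by $M$. The greatest common divisor $g$ of $M$ and the sides of all tiles on $\Pi$ is divisible by no element of $S$, so $\frac16\log(M/g)\ge\sum_{q\in S}k_q$. By Lemma~\ref{l:mod}, at least $\sum_{q\in S}k_q$ tiles of $\bigcup_{q\in S}\mathcal F_q$ meet $\Pi$.

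The fractional form of Hall's theorem now gives weights $\omega_q(\Pi,F)\ge0$, supported on the tiles $F\in\mathcal F_q$ that meet $\Pi$, such that $\sum_q\omega_q(\Pi,F)\le1$ for each $F$, and $\sum_F\omega_q(\Pi,F)=k_q$ whenever $\mathcal F_q$ meets $\Pi$. We choose them to depend only on the set of tiles met by $\Pi$. By Lemma~\ref{l:average}, the number of tiles is at least
\[
\sum_q\sum_{F\in\mathcal F_q}\bar\omega_q(F)\ge\sum_qk_q^{d/2}=6^{-d/2}\sum_{i=1}^r(\log p_i)^{d/2}.\qedhere
\]
\end{proof}

\begin{remark}
The lower bound in Theorem~\ref{t:sharp} is Walters's, and we recall a short proof. By the theorems of Dehn and Conway, each $n\times n'$ section contains at least $\log_2n$ squares. So a tiling by $N$ cubes satisfies $n^{d-2}\log_2n\le\sum_Fs_F^{d-2}\le N^{2/d}(2n)^{d-2}$, which gives $N\ge c_d(\log n)^{d/2}$.
\end{remark}

\section{Tiling of boxes in every dimension}\label{s:straight}

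Call a positive integer \emph{$Y$-powersmooth} if every prime power dividing it is at most $Y$. We use the following case of \cite[Theorem 1.1]{Lachand}, in which $\rho>0$ is Dickman's function.

\begin{theorem}[Lachand]\label{t:lachand}
Fix $D,J,\Lambda$ and $0<\delta<1$. Let $\psi_1,\dots,\psi_J$ be affine forms in $D$ variables with integer coefficients. Suppose that their linear parts are nonzero, pairwise non-proportional, and have coefficients bounded by $\Lambda$. Let $\Omega\subset[-X,X]^D$ be a convex body on which $0\le\psi_j\le X$ for all $j$. Then the number of integer points of $\Omega$ at which no $\psi_j$ has a prime factor larger than $X^\delta$ is
$\operatorname{vol}(\Omega)\rho(1/\delta)^J+o(X^D)$,
uniformly in $\Omega$ and in the forms.
\end{theorem}

\begin{corollary}\label{c:smooth}
If moreover $\Omega$ is a cube of side at least $\eta X$, and $X$ is large in terms of $D,J,\Lambda,\delta,\eta$, then all the $\psi_j$ are $X^\delta$-powersmooth at some integer point of $\Omega$.
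\end{corollary}

\begin{proof}
An integer divisible by a prime power $p^e>X^\delta$ with $e\ge2$ is divisible by the square of an integer larger than $X^{\delta/3}$. There are $O(X^{1-\delta/3})$ such integers in $[0,X]$, and each form takes each value at $O(X^{D-1})$ points. So only $o(X^D)$ of the points counted in Theorem~\ref{t:lachand} have to be discarded.
\end{proof}

Smoothness will be used through the next two observations.

\begin{observation}\label{o:factor}
Let $m\ge2$ and $\delta=1/(5m^3)$. Let $v\in[X^\delta,X]$ be $X^\delta$-powersmooth, and let $\mathcal S$ be a set of at most $5m^2$ primes. Then $v=qq_0\cdots q_m$ with pairwise coprime factors, each at most $X^{1/m}$, such that $q\ge X^\delta$ and no prime of $\mathcal S$ divides $v/q$.
\end{observation}

\begin{proof}
Put into $q$ the maximal prime powers of $v$ that belong to $\mathcal S$. Their product is at most $X^{1/m}$. If it is less than $X^\delta$, add further maximal prime powers until $X^\delta\le q\le X^{2\delta}$. Give each remaining one in turn to the currently smallest $q_j$. Then $q_j\le X^{1/(m+1)+\delta}\le X^{1/m}$.
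\end{proof}

\begin{observation}\label{o:partial}
Let $v=qq_0\cdots q_m$ with pairwise coprime factors. Every integer $a$ is a sum $y_0+\dots+y_m$ in which $y_j$ is a multiple of $v/(qq_j)$ and $|y_j-a/(m+1)|\le mv/q$.
\end{observation}

\begin{proof}
The numbers $v/(qq_j)$ are jointly coprime, so there is a representation with the required divisibility. Add multiples of $v/q$ to $y_1,\dots,y_m$ to bring them within $v/q$ of $a/(m+1)$, and compensate in $y_0$.
\end{proof}

\begin{lemma}\label{l:step}
For all integers $d,\lambda\ge2$ there is $h_0\ge1$ with the following property. Let $h\ge h_0$, and let $\sigma_1$ be the smallest of the positive numbers $\sigma_1,\dots,\sigma_d$. Suppose that a box has sides $a_i\ge\sigma_i$ with a common integer divisor $g\ge\sigma_1e^{-h}$. Then it can be tiled by boxes each of which has sides
\[
a_1'\ge\frac{\sigma_1}{12d},\qquad a_i'\ge\frac{\sigma_i}{12d\lambda}\quad(i\ge2)
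\]
with a common integer divisor $g'\ge\sigma_1e^{-h/\lambda}$.
\end{lemma}

\begin{proof}
Take $g$ as the unit of length, and put $X=\sigma_1\le e^h$. There is nothing to do if $X\le e^{h/\lambda}$, so we may assume that $X$ is large. Let $m=(d+1)\lambda$ and $\delta=1/(5m^3)$.

Cut the first side into integer lengths $b\in[X/3,X]$. Corollary~\ref{c:smooth}, applied to $x$, $y$ and $b-x-y$ on $[b/4,b/3]^2$, cuts each $b$ into three $X^\delta$-powersmooth lengths $v\in[X/12,X]$. Consider a slice of thickness $v$. Factor $v$ by Observation~\ref{o:factor}, and cut each other side $a_i$ of the slice by Observation~\ref{o:partial}. Since $mv/q\le mX^{1-\delta}$ and $a_i\ge X$, the parts are at least $a_i/(2m+2)\ge\sigma_i/(12d\lambda)$.

The sides of each resulting box are divisible by the number obtained from $v$ by removing $q$ and at most $d-1$ of the $q_j$. This number is at least $X^{1-d/m}/12\ge X^{1-1/\lambda}\ge Xe^{-h/\lambda}$.
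\end{proof}

\begin{proposition}\label{p:straight}
Let $d\ge2$, $\eps>0$, $\sigma>0$ and $h\ge1$. Suppose that the sides of a $d$-dimensional box are at least $\sigma$ and have a common integer divisor $g\ge\sigma e^{-h}$.
\begin{enumerate}[(a)]
\item The box can be tiled by integer cubes of side at least $c_{d,\eps}\,\sigma h^{-(d-1)/d-\eps}$.
\item If $d-1$ of its sides are at least $\sigma h$, it can be tiled by integer cubes of side at least $c_{d,\eps}\,\sigma h^{-\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\lambda$ with $\lambda^\eps\ge12d$. Apply Lemma~\ref{l:step} repeatedly to all pieces, updating the lower bounds $\sigma_i$ as in its conclusion. At each step a direction with the smallest lower bound plays the role of the first direction. After $t$ steps, the sides of each piece have a common divisor at least $\exp(-h\lambda^{-t})\min_i\sigma_i$. Stop at the first $t\ge0$ with $h\lambda^{-t}<h_0$, so that $\lambda^t\le\lambda h$. Each piece is now tiled by equal integer cubes of side at least $e^{-h_0}\min_i\sigma_i$.

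For (a), start with all $\sigma_i=\sigma$. The directions play the first role in turn, so in the end $\min_i\sigma_i\ge\sigma(12d)^{-t}\lambda^{-t+\lfloor t/d\rfloor}$. For (b), start with $\sigma_1=\sigma$ and $\sigma_2=\dots=\sigma_d=\sigma h$. The same direction plays the first role throughout, and in the end $\min_i\sigma_i\ge\sigma(12d)^{-t}/\lambda$. Since $(12d)^t\le(\lambda h)^\eps$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:boxes}]
Apply part (a) with $\sigma=n$, $g=1$, $h=1+\log n$ and $\eps/d$ in place of $\eps$, and compare volumes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(ii)]
Let $k=\lceil\sqrt{\log n}\,\rceil$ be large. The greedy procedure of Observation~\ref{o:factor} gives $n=qq_0\cdots q_k$ with pairwise coprime factors, all at most $e^{2k}$, and with $q\ge e^k$. Cut the side $n'$ by Observation~\ref{o:partial}. Each slab has thickness at least $n/(4k)$, and its sides have a common divisor $n/(qq_j)\ge ne^{-4k}$. Part (b), with $\sigma=n/(4k)$ and $h=4k$, tiles it by cubes of side at least $cnk^{-1-\eps}$. In total there are $O(k^{d+d\eps})$ cubes.
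\end{proof}

The construction of quilts reduces to the case of a prime side.

\begin{observation}\label{o:nest}
If $p$ is prime, then $Q_d(np)\le Q_d(n)+Q_d(p)$, and every tiling of $[0,p]^d$ by smaller integer cubes is a prime tiling.
\end{observation}

\begin{proof}
In a prime tiling of $[0,n]^d$, choose a tile whose side $s$ is not divisible by $p$. Enlarge the tiling by the factor $p$, and replace this tile by a prime tiling of $[0,p]^d$ enlarged by the factor $s$. A common divisor of the new sides divides $s$, and it divides $p$ times every old side. So it divides both $s$ and $p$, and equals $1$. The second claim holds because a common divisor of the sides of the tiles divides $p$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:all}]
For a prime $p\ge5$, cut $[0,p]^d$ into two boxes of thickness $(p\pm1)/2$ and apply Theorem~\ref{t:boxes} to each. For $p=2,3$ use unit cubes. Observation~\ref{o:nest} finishes the proof.
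\end{proof}

\section{A planar tiling and boxes with two generators}\label{s:planar}

The next tiling extends the familiar pinwheel of five rectangles, which is the case $m=2$. The formula for $s_{ij}$ is d'Alembert's solution of the discrete wave equation.

\begin{lemma}\label{l:planar}
Let $m\ge2$, let $(f_k)_{k\in\Z}$ be real numbers with $f_{-k}=f_k=f_{k+2m}$, and let $u=f_1+\dots+f_{2m}$. Put
\[
s_{ij}=f_{i+j+1}+f_{j-i}\quad(0\le i,j<m),\qquad
t_{ij}=(-1)^{i+j}(f_{i+j}-f_{j-i})\quad(0<i,j<m).
\]
Let $\theta$ and $\theta'$ be larger than all $|t_{ij}|$ and smaller than all $s_{ij}$. Then $[0,u]^2$ can be tiled by
\begin{itemize}
\item rectangles $R_{ij}$ $(0\le i,j<m)$ with width in $s_{ij}+\{0,\pm\theta\}$ and height in $s_{ij}+\{0,\pm\theta'\}$, and
\item rectangles $S_{ij}$ $(0<i,j<m)$ of size $(\theta+t_{ij})\times(\theta'-t_{ij})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F(i,j)=\sum_{k=j-i+1}^{j+i}f_k$. Then $F(0,j)=0$, $F(m,j)=u$ and $F(i+1,j)-F(i,j)=s_{ij}=s_{ji}$. Let $\chi(i,j)$ be $1$ if $0<i<m$ and $i+j$ is even, and $0$ otherwise. Define
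\[
x_{ij}=F(i,j)+\theta\chi(i,j),\qquad y_{ij}=F(j,i)-\theta'\chi(j,i).
\]
The rectangles $R_{ij}=[x_{ij},x_{i+1,j}]\times[y_{ij},y_{i,j+1}]$ have the stated sizes. For $0<i,j<m$ we have
\begin{equation}\label{e:jumps}
x_{ij}-x_{i,j-1}=(-1)^{i+j}(\theta+t_{ij}),\qquad
y_{ij}-y_{i-1,j}=-(-1)^{i+j}(\theta'-t_{ij}).
\end{equation}
Let $S_{ij}$ be the rectangle with abscissae $x_{i,j-1},x_{ij}$ and ordinates $y_{i-1,j},y_{ij}$.

We check that the indicator functions add up correctly almost everywhere. Let $H(x,y)$ be the indicator function of $[x,\infty)\times[y,\infty)$. The indicator function of a rectangle is the alternating sum of $H$ over its corners. Expand $\sum\mathbf 1_{R_{ij}}$ in this way, and assign the four corners of $R_{ij}$ to the corresponding corners of $[i,i+1]\times[j,j+1]$. An interior grid point $(i,j)$ receives
\[
H(x_{ij},y_{ij})-H(x_{ij},y_{i-1,j})-H(x_{i,j-1},y_{ij})+H(x_{i,j-1},y_{i-1,j}).
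\]
This equals $-\mathbf 1_{S_{ij}}$, because the differences in \eqref{e:jumps} have opposite signs. Since $x_{0j}=y_{i0}=0$ and $x_{mj}=y_{im}=u$, the two terms at a boundary grid point other than a corner cancel, and the four corners contribute $\mathbf 1_{[0,u]^2}$. Hence $\sum\mathbf 1_{R_{ij}}+\sum\mathbf 1_{S_{ij}}=\mathbf 1_{[0,u]^2}$.
\end{proof}

\begin{definition}
Let $u,w>0$. A \emph{$(u,w)$-box} is a four-dimensional box whose directions are partitioned into \emph{$u$-directions} and \emph{$w$-directions}, with the corresponding sides being integer multiples of $u$ and of $w$, respectively. Either class may be empty. We call $u$ and $w$ the \emph{generators}.
\end{definition}

Dissections into boxes with two side lengths are studied, without counting the pieces, in \cite{FRRT}. We need a dissection with free parameters and with control of the sizes.

\begin{lemma}\label{l:split}
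Let $m\ge8$, $K\ge100m$ and $\nu\ge K^2/4$ be integers. Let $\gamma_0=\gamma_m=1$ and $\gamma_1=\dots=\gamma_{m-1}=2$. Suppose that $v>0$,
\begin{equation}\label{e:split}
w=K^2v,\qquad u=\nu v+\sum_{j=0}^m\gamma_jy_j,\qquad y_0,\dots,y_m\in(v/8,3v/8).
\end{equation}
Let $B$ be a $(u,w)$-box with at most two $u$-directions. Then $B$ can be tiled by at most $32m^2$ boxes, each an $(a,b)$-box for one of at most $2m^2$ pairs $(a,b)$, so that the following hold.
\begin{enumerate}[(i)]
\item $v/4\le a,b\le Kv$ and $1/3\le a/b\le3$.
\item For each pair there are indices $k\ne l$ such that both $a$ and $b$ have the form $\pm y_k\pm y_l+\tau v$, with $\tau\in\Z$ and $|\tau|\le K$.
\item Each side of a tile is at least $1/(49m)$ times that of $B$ in the $u$-directions, and at least $1/7$ times that of $B$ in the $w$-directions.
\end{enumerate}
The list of tiles, the partition of the directions for each tile, and the expressions in (ii) depend only on $m,K,\nu$ and the set of $u$-directions.
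\end{lemma}

\begin{proof}
Every integer from $0$ to $2m$ is a sum of some of the $\gamma_j$. So we can write $\nu=\sum\gamma_j\nu_j$, with each $\nu_j$ equal to $\lfloor\nu/2m\rfloor$ or $\lfloor\nu/2m\rfloor+1$. Put $f_j=\nu_jv+y_j$ for $0\le j\le m$, and extend this to an even sequence of period $2m$. Its sum over a period is $u$, and
\[
|s_{ij}-\nu v/m|\le3v,\qquad |t_{ij}|\le2v.
\]
Let $\kappa=\lfloor\nu/(4mK)\rfloor\ge6$, and set
\[
\theta=(\kappa K+\lfloor K/2\rfloor)v,\qquad\theta'=(\kappa K+\lceil K/2\rceil)v.
\]
Both lie between $\nu v/(5m)$ and $\nu v/(3m)$. As $\nu/m\ge2500m$, Lemma~\ref{l:planar} applies, and all its rectangles have sides at least $\nu v/(6m)\ge u/(7m)$. We attach a pair $(a,b)$ to each rectangle.

For $R_{ij}$ we have $s_{ij}=f_k+f_l$, where $k,l\in\{0,\dots,m\}$ have opposite parity. Put $a=y_k+y_l$ and $b=v-a$. Both lie in $(v/4,3v/4)$. Each side of $R_{ij}$ equals $a+rv=(r+1)a+rb$ for an integer $r\ge1$, and $w=K^2(a+b)$.

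For $S_{ij}$ we have $t_{ij}=\pm(f_k-f_l)$ with $k,l\in\{0,\dots,m\}$. Here $k\ne l$, because $i+j\not\equiv\pm(j-i)\pmod{2m}$ when $0<i,j<m$. Put $a=\lfloor K/2\rfloor v+t_{ij}$ and $b=Kv-a$. Both lie in $(Kv/4,3Kv/4)$. The sides of $S_{ij}$ are $a+\kappa(a+b)$ and $b+\kappa(a+b)$, and $w=K(a+b)$.

This proves (i) and (ii). In both cases, $w$ and the two sides of the rectangle have been written as $ra+r'b$ with integers $r,r'\ge1$ and $|r-r'|\le1$. Each of the two summands is then at least one seventh of the sum.

If $B$ has two $u$-directions, stretch the planar tiling by the appropriate integer factor in each of them, and take its product with the other two sides of $B$. If $B$ has one $u$-direction, use instead the partition of $[0,u]$ given by the rectangles along the bottom of the square. If it has none, keep $B$ whole and attach any one of the pairs to it. Every side of each piece now has the form $\mu(ra+r'b)$ with $\mu$ a positive integer. Cutting it into $\mu ra$ and $\mu r'b$ divides the piece into sixteen $(a,b)$-boxes that satisfy (iii).
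\end{proof}

\section{Dimension four and the proof of Theorem~\ref{t:main}}\label{s:four}

Fix an integer $\lambda\ge2$, and put $m=4\lambda$ and $\delta=1/(5m^3)$. Fix a set $\mathcal P$ of $4m^2$ primes larger than $100m$, and let $P$ be the product of their squares. In this section the constants $C,C_1,C_2,\dots$, and the meaning of ``large'', may depend on $\lambda$.

\begin{definition}
A pair $(u,w)$ of positive integers is \emph{admissible} if $1/3\le u/w\le3$ and each of $u,w$ is divisible by the square of some prime in $\mathcal P$.
\end{definition}

We shall apply Lemma~\ref{l:split} to an admissible pair with $m'\in\{8,m\}$ in place of $m$, and with the following \emph{standard parameters}. Take $K\in\mathcal P$ with $K^2\mid w$, and put
\[
v=\frac w{K^2},\qquad\nu=\Big\lfloor\frac uv-\frac{m'}2\Big\rfloor,\qquad y^*=\frac{u-\nu v}{2m'}.
\]
Then $\nu\ge K^2/4$ and $v/4\le y^*\le5v/16$. We regard $y=(y_1,\dots,y_{m'})$ as free, and determine $y_0$ from the equation for $u$ in \eqref{e:split}. All of \eqref{e:split} holds if each coordinate of $y$ is within $v/(32m')$ of the central value $y^*$.

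\begin{observation}\label{o:class}
There is a residue class of $y$ modulo $P$ on which each expression in Lemma~\ref{l:split}(ii) is divisible by the square of a fixed prime of $\mathcal P$. Once $m',K,\nu$ are given, the class depends only on $u$ and $v$ modulo $P$.
\end{observation}

\begin{proof}
There are at most $4m^2$ expressions, so we can assign a different prime $p\in\mathcal P$ to each. After $y_0$ is eliminated, each expression contains a free variable with coefficient $\pm1$ or $\pm2$, and hence has a zero modulo $p^2$. Now use the Chinese remainder theorem.
\end{proof}

We call this the \emph{good class}. On it, all the new pairs are admissible. Our first step makes both generators smooth, and it loses only an absolute constant factor in the sides.

\begin{lemma}\label{l:smoothing}
Let $(u,w)$ be admissible, with $X=\max(u,w)$ large. Every $(u,w)$-box $B$ can be tiled by boxes whose generators form admissible pairs, lie in $[X/C_1,X]$ and are $X^\delta$-powersmooth. Each side of a tile is at least $400^{-2}$ times the corresponding side of $B$.
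\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:split} twice with $m'=8$. Since $49\cdot8<400$, this gives the bound on the sides. Two rounds are needed because after one round the two generators of a tile have a fixed sum, so Corollary~\ref{c:smooth} does not apply to them.

By symmetry, assume that $B$ has at most two $u$-directions. Use the standard parameters, and let $y^0$ be a point of the good class within $P$ of the central value. The first round gives a fixed list of tiles $B_\beta$. Name the generators of $B_\beta$ as $u_\beta(y),w_\beta(y)$, so that there are at most two $u_\beta$-directions. Let $K_\beta$ be the prime assigned to $w_\beta$. Then $v_\beta=w_\beta/K_\beta^2$ is a non-constant affine function of $y$.

For the second round in $B_\beta$, use $K_\beta$ and the standard value $\nu_\beta$ computed at $y=y^0$. Let $z_\beta\in\Z^8$ be its free variables, and let $z^0_\beta$ be a point of its good class within $P$ of its central value. Now put
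\[
y=y^0+P^2\tilde y,\qquad z_\beta=z_\beta^0+P\tilde z_\beta,
\]
where all the new variables range over $[-\eta X,\eta X]$. Both $v$ and the $v_\beta(y^0)$ are at least $X/C$. So, for a sufficiently small $\eta=\eta(\lambda)>0$, condition \eqref{e:split} holds throughout this cube in both rounds, with $K_\beta,\nu_\beta$ unchanged. The final generators then lie in $[X/C_1,X]$. They are affine forms in the new variables with integer coefficients and bounded linear parts. At integer points $u_\beta$ and $v_\beta$ are constant modulo $P$, so all the final pairs are admissible.

By Corollary~\ref{c:smooth}, it remains to show that distinct forms have non-proportional linear parts. A form coming from $B_\beta$ depends on $z_\beta$ and on no other $z_{\beta'}$, so we need only compare two forms with the same $\beta$. Dropping this index from $z$, write them as
\[
\psi=\pm z_k\pm z_l+\tau v_\beta(y),\qquad\psi'=\pm z_{k'}\pm z_{l'}+\tau'v_\beta(y),
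\]
and suppose that $\psi-\alpha\psi'$ is constant. For fixed $y$, the only relation among $z_0,\dots,z_8$ is that $\sum\gamma_jz_j$ is fixed. This relation involves all nine variables, while $\psi-\alpha\psi'$ involves at most four. Hence the $z$-terms cancel identically, and $\alpha=\pm1$. Since $v_\beta$ is not constant, we also get $\tau=\alpha\tau'$. Thus $\psi=\pm\psi'$, and as both are positive, $\psi=\psi'$.
\end{proof}

The second step uses smoothness to extract a large common factor from the generators.

\begin{lemma}\label{l:cutting}
Let $X$ be large, and let $(u,w)$ be admissible, with $w\in[X/C_1,X]$ being $X^\delta$-powersmooth. Every $(u,w)$-box with at most two $u$-directions has a tiling that satisfies Lemma~\ref{l:split}(iii) and in which each tile is a $(ga,gb)$-box, where $g$ is a positive integer, $(a,b)$ is admissible, and
\[
\max(a,b)\le X^{1/\lambda},\qquad g\max(a,b)\ge X/C_2.
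\]
\end{lemma}

\begin{proof}
Use the standard parameters with $m'=m$. Factor $v=qq_0\cdots q_m$ by Observation~\ref{o:factor}, with $\mathcal S=\mathcal P\cup\{2\}$. The numbers $v/(qq_j)$ are odd and jointly coprime, and $\gamma_0=1$. Hence $\sum\gamma_jy_j=u-\nu v$ has a solution in which each $y_j$ is a multiple of $v/(qq_j)$.

This property survives when we add multiples of $v/q$ to $y_1,\dots,y_m$ and adjust $y_0$. Since $v/q$ is coprime to $P$, we can in this way move $y$ into the good class, and then to within $Pv/q\le PvX^{-\delta}$ of the central value. Now apply Lemma~\ref{l:split}.

The two generators of a tile involve only $v,y_k,y_l$ for some $k\ne l$, so both are divisible by $g=v/(qq_kq_l)$. Since $g$ is coprime to $P$, the quotients $a,b$ still form an admissible pair. By Lemma~\ref{l:split}(i) they are at most $Kqq_kq_l\le KX^{3/m}\le X^{1/\lambda}$, while $ga,gb\ge v/4\ge X/C_2$.
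\end{proof}

We now iterate the two steps, choosing the directions to be cut so that no pair of directions is cut too often.

\begin{proposition}\label{p:four}
Let $\eps>0$ and $\Gamma=400^3$, and choose $\lambda$ with $\lambda^{\eps/2}\ge\Gamma$. If $(u,w)$ is admissible and $n=\max(u,w)$, then every $(u,w)$-box can be tiled by integer cubes of side at least $c_\eps\,n(\log n)^{-1/2-\eps}$.
\end{proposition}

\begin{proof}
Let $T$ be the least positive integer with $\lambda^{2T}\ge\log n$. We subdivide the box in generations. A box of generation $t$ will be a $(ga,gb)$-box, with $g$ a positive integer and $(a,b)$ admissible. It will carry nonnegative integers $k_1,\dots,k_4$ such that, with $X=\max(a,b)$,
\begin{gather}
\log X\le\lambda^{2T-t},\qquad gX\ge C_2^{-t}n,\label{e:I1}\\
\text{the $i$th side is at least }\tfrac13n\Gamma^{-t}\lambda^{-k_i},\label{e:I2}\\
k_1+k_2+k_3+k_4\le2t,\qquad k_i+k_j\le t+1\quad(i\ne j).\label{e:I3}
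\end{gather}
The original box has generation $0$, with $g=1$ and all $k_i=0$. Let $X_0\ge3$ be a threshold above which Lemmas~\ref{l:smoothing} and~\ref{l:cutting} apply. Call a box \emph{final} if $X<X_0$ or $\max_ik_i=T$.

Suppose that a box is not final. Take $g$ as the unit and apply Lemma~\ref{l:smoothing}. In each resulting tile the directions form two classes, and we select one class $A$ as follows. If some class has at most one element, select it. Otherwise both have two elements, and by \eqref{e:I3} one of them, $\{i,j\}$, satisfies $k_i+k_j\le t$; select that one.

Both generators of the tile are smooth, so we can apply Lemma~\ref{l:cutting} with $A$ as the set of $u$-directions. The pieces form generation $t+1$, with $k_i$ increased by $1$ for $i\in A$. Conditions \eqref{e:I1} and \eqref{e:I2} follow from the two lemmas, since $400^2\cdot49m\le\Gamma\lambda$. For \eqref{e:I3}, the total increases by at most $2$. A sum $k_i+k_j$ increases by at most $1$ unless $A=\{i,j\}$, and in that case its new value is at most $t+2$.

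By \eqref{e:I1}, the process ends after at most $2T$ generations. Consider a final box, and number its directions so that $k_1$ is largest. Note that $k_1\le T$. We claim that
\[
\log X\le C\lambda^{T-k_j}\qquad(j=2,3,4).
\]
This is clear if $X<X_0$. If $k_1=T$, then \eqref{e:I3} gives $2T-t\le T-k_j+1$, and the claim follows from \eqref{e:I1}. Using \eqref{e:I1} again, we get
\[
\log(n/g)\le\log X+2T\log C_2\le h,\qquad\text{where } h=C_3T\min_{j\ge2}\lambda^{T-k_j}
\]
for a suitable $C_3\ge1$. Put $\sigma=n\Gamma^{-2T}\lambda^{-T}/(3C_3T)$. By \eqref{e:I2}, the first side of the box is at least $\sigma$ and the other three are at least $\sigma h$. All of them are divisible by $g\ge ne^{-h}\ge\sigma e^{-h}$. So Proposition~\ref{p:straight}(b) tiles the box by integer cubes of side at least $c\,\sigma h^{-\eps/2}$.

Finally, $\lambda^T\le\lambda\sqrt{\log n}$. Hence $\Gamma^{2T}=O((\log n)^{\eps/2})$, $T=O(\log\log n)$ and $h=O(T\sqrt{\log n})$, which gives the stated bound.
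\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound was proved in Section~\ref{s:lower}. By Observation~\ref{o:nest}, it suffices to prove the upper bound when $n=p$ is prime, and we may assume that $p$ is large in terms of $\eps$. Choose $\lambda$ as in Proposition~\ref{p:four}, with $\eps/4$ in place of $\eps$, and take distinct $K,K'\in\mathcal P$. By the Chinese remainder theorem, $p=u+w$ with $K^2\mid u$, $K'^2\mid w$ and $|u-p/2|\le(KK')^2$. The pair $(u,w)$ is admissible.

Cutting every side of $[0,p]^4$ into $u$ and $w$ gives sixteen $(u,w)$-boxes. Proposition~\ref{p:four} tiles them by integer cubes whose sides are less than $p$ and at least $c_\eps\,p(\log p)^{-1/2-\eps/4}$. Comparing volumes, we get $Q_4(p)\le C_\eps(\log p)^{2+\eps}$. The tiling induces on a facet a tiling of $[0,p]^3$ with the same bounds on the sides, so $Q_3(p)\le C_\eps(\log p)^{3/2+\eps}$.
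\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(i)]
Enlarge $B$ by the factor $K^2$, where $K\in\mathcal P$. It becomes a $(K^2n,K^2n')$-box, and this pair is admissible. Proposition~\ref{p:four} and a comparison of volumes give a tiling by $O_\eps((\log n)^{2+4\eps})$ cubes.
\end{proof}

\begin{remark}
The restriction on the dimension comes from Lemma~\ref{l:planar}, which lets us cut a class of at most two directions. With five or more directions we would sometimes have to cut a larger class. It is natural to conjecture that Theorem~\ref{t:main} holds for every $d$, but our argument does not prove this.
\end{remark}

\end{document}
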